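\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}

\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\kb{\overline{k}}
\def\tpi{\widetilde{\pi}}
\def\Log{\mathrm{Log}}

\begin{document}

\title{A dimension count and Carlitz logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papanikolas proved that Carlitz logarithms of algebraic elements are algebraically independent as soon as they are linearly independent over $\F_q(\theta)$, and Estienne recently recovered this theorem by Mahler's method. We give a short proof which assumes only the basic properties of the Carlitz exponential. The passage from functions to their values, previously supplied by the criterion of Anderson, Brownawell and Papanikolas or by that of Philippon, is reduced to comparing the dimensions of two vector spaces over $\F_q$.
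\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$, and put $k=\F_q(\theta)$ and $k_\infty=\F_q(\!(1/\theta)\!)$, with the absolute value normalized by $|\theta|=q$. We write $\C_\infty$ for the completed algebraic closure of $k_\infty$, and $\kb$ for the field of its elements that are algebraic over $k$.

The Carlitz exponential is the $\F_q$-linear entire function $\exp_C(z)=z+\cdots\in k[\![z]\!]$ such that
\begin{equation}\label{exp}
\exp_C(\theta z)=\theta\exp_C(z)+\exp_C(z)^q.
\end{equation}
Its kernel has the form $\F_q[\theta]\tpi$ with $\tpi\neq0$. Near the origin it is inverted by a convergent series $\Log_C\in k[\![z]\!]$, the Carlitz logarithm. These classical facts \cite[Chapter 3]{Goss} are the only results that we quote in proving the following theorem.

\begin{thm}[Papanikolas \cite{Pap}]\label{main}
Let $\lambda_1,\dots,\lambda_n$ be $k$-linearly independent elements of $\C_\infty$ whose Carlitz exponentials belong to $\kb$. Then $\lambda_1,\dots,\lambda_n$ are algebraically independent over $\kb$.
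\end{thm}

The known proofs have two parts. One shows that certain functions interpolating the $\lambda_i$ are algebraically independent, and one transfers this independence to their values. M.~Papanikolas treats the first part by computing the Galois group of a $t$-motive (see C.~Hardouin \cite{Har} for another computation). For the second he uses the criterion of G.~Anderson, W.~D.~Brownawell and himself \cite{ABP}.

Another route, through Mahler's method, was opened by L.~Denis \cite{Den06} for logarithms of rational elements and pursued by F.~Pellarin \cite{Pel07}, \cite[\S4.3]{Pel10}. In 2026, G.~Estienne \cite{Est} obtained the whole of Theorem \ref{main} in this way, as the simplest case of results on a two-parameter family of series which we do not consider here. On this route the transfer is an analogue of Ku.~Nishioka's theorem, due to L.~Denis \cite{Den00} and G.~Fernandes \cite{Fer}. The version needed in \cite{Est} is deduced by height estimates from P.~Philippon's criterion \cite{Phi}, which rests on elimination theory. In characteristic zero, B.~Adamczewski and C.~Faverjon \cite{AF} have proved Nishioka's theorem without elimination, using relation matrices, Pad\'e-type approximants and Liouville's inequality.

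On both routes the transfer is a substantial theorem in its own right. We replace it with the following statement, which we prove directly. Let $\tau$ be the automorphism of $\C_\infty(\!(t)\!)$ defined by $\tau(\sum c_mt^m)=\sum c_m^qt^m$.

\begin{thm}\label{transfer}
Let $L\subset\C_\infty$ be a finite extension of $k_\infty$, and let $g_1,\dots,g_r\in L[\![t]\!]$ converge at $t=\theta$. Suppose that the column vector $g=(g_1,\dots,g_r)^T$ satisfies
$$\tau g=Ag+B,$$
where the matrix $A$ and the vector $B$ have entries in $\kb[t]$. If $g_1,\dots,g_r$ are algebraically independent over $k(t)$, then $g_1(\theta),\dots,g_r(\theta)$ are algebraically independent over $\kb$.
\end{thm}

Here is the idea. Consider the polynomials over $\F_q$ in $t,\theta,g_1,\dots,g_r$ of degree about $N$ in $\theta$ and the $g_i$, and of degree at most a fixed small multiple of $q^j$ in $t$. They form a space of dimension of order $N^{r+1}q^j$. Because the value group of $L$ is discrete, the map $E\mapsto(\tau^jE)(\theta)$ is injective on this space for large $j$. But a relation among the $g_i(\theta)$ would confine its image to a space of dimension $O(N^rq^j)$.

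We apply Theorem \ref{transfer} to the images under $\tau$ of Anderson's generating functions \cite{And}
$$f_\lambda(t)=\sum_{m\geq0}\exp_C\Big(\frac{\lambda}{\theta^{m+1}}\Big)t^m\qquad(\lambda\in\C_\infty).$$
The first part of the proof then takes the following form.

\begin{thm}\label{functions}
If $\lambda_0=\tpi,\lambda_1,\dots,\lambda_n\in\C_\infty$ are linearly independent over $k$, then $f_{\lambda_0},\dots,f_{\lambda_n}$ are algebraically independent over $\C_\infty(t)$.
\end{thm}

Statements close to these two are known: see \cite[Theorem 5.2.2]{Pap} and \cite{Cha} for Theorem \ref{transfer}, and \cite[\S6]{Pap} and \cite[\S5]{GM} for Theorem \ref{functions}. Several ideas in the proofs are also borrowed. For Theorem \ref{functions} we reduce a minimal relation to a linear one by derivations and $p$-th roots. This is Denis's method, as developed in \cite[\S2.5]{Est}. It becomes shorter here because the coefficients are rational functions of $t$ rather than algebraic functions of a Mahler variable. For Theorem \ref{transfer}, counting monomials in the functions and in their values comes from the Siegel--Shidlovskii method \cite{Shi}, and letting $j$ grow with $N$ fixed comes from Mahler's. Constructing by the pigeonhole principle a series $E$ with vanishing values $(\tau^jE)(\theta)$ is an idea of \cite{ABP}.

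What appears to be new is the use of a single index $j$ together with the zero estimate of Lemma \ref{zero}. This makes a dimension count sufficient, with no Liouville inequality and no independence criterion.

\section{Independence of the logarithms}

\begin{notations}\text{ }
\begin{itemize}
\item For a tuple $\mu=(\mu_i)$ of nonnegative integers, $|\mu|=\sum\mu_i$ and $X^\mu=\prod X_i^{\mu_i}$.
\item Monomials are ordered by total degree and then lexicographically. This is a well-ordering. A polynomial is \emph{monic} if its largest monomial has coefficient $1$.
\item $\partial_i=\partial/\partial X_i$ and $\partial_t=\partial/\partial t$.
\end{itemize}
\end{notations}

Note that $\tau$ restricts to an automorphism of $\C_\infty(t)$ which preserves the degree of a rational function, commutes with $\partial_t$, and has fixed field $\F_q(t)$.

\subsection{The interpolating functions and their functional equation}\text{ }

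The following properties are well known.

\begin{lm}\label{agf}
Let $\lambda\in\C_\infty$ and $u=\exp_C(\lambda)$.
\begin{enumerate}
\item[(a)] We have $\tau f_\lambda=(t-\theta)f_\lambda+u$.
\item[(b)] The series $\tau f_\lambda$ converges at $t=\theta$, with value $u-\lambda$.
\item[(c)] If $u\in\kb$, the coefficients of $f_\lambda$ lie in a finite extension of $k_\infty$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $z_m=\exp_C(\lambda/\theta^m)$. By \eqref{exp} we have $z_{m+1}^q=z_m-\theta z_{m+1}$, which gives (a). It also gives $\sum_{m<M}z_{m+1}^q\theta^m=u-\theta^Mz_M$, and (b) follows because $\theta^Mz_M\to\lambda$.

If $u\in\kb$, the same recurrence shows that every $z_m$ is in $\kb$. Fix $m$ so large that $\lambda/\theta^m=\Log_C(z_m)$. The field $k_\infty(z_m)$ is finite over $k_\infty$, hence complete. It therefore contains $\lambda$, and so all the $\exp_C(\lambda/\theta^l)$.
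\end{proof}

\subsection{Independence of the functions}\text{ }

\begin{proof}[Proof of Theorem \ref{functions}]
Put $f=(f_{\lambda_0},\dots,f_{\lambda_n})$ and $u_i=\exp_C(\lambda_i)$, so that $u_0=0$. Extend $\tau$ to the ring $\C_\infty(t)[X_0,\dots,X_n]$ by
$$\tau X_i=(t-\theta)X_i+u_i.$$
By Lemma \ref{agf}(a), $(\tau P)(f)=\tau(P(f))$ for every $P$ in this ring. Moreover, for $c\in\C_\infty(t)$,
\begin{equation}\label{top}
\tau(cX^\mu)=\tau(c)(t-\theta)^{|\mu|}X^\mu+\text{terms of smaller total degree}.
\end{equation}

Say that a nonzero polynomial $P$ has \emph{weight} $d$ if $\tau P=(t-\theta)^dP$. This property is preserved under multiplication by $\F_q(t)^\times$. If $cX^\mu$ is a term of top total degree in such a $P$, then $\tau(c)(t-\theta)^{|\mu|}=(t-\theta)^dc$ by \eqref{top}. Comparing degrees in $t$ gives $|\mu|=d$, and then $\tau(c)=c$. Thus \emph{a polynomial of weight $d$ has total degree $d$, and its terms of degree $d$ have coefficients in $\F_q(t)$.}

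Suppose that the $f_{\lambda_i}$ are algebraically dependent over $\C_\infty(t)$.

\smallskip
\emph{Step 1: some polynomial in $X_1,\dots,X_n$ has positive weight.}
Let $P$ be a monic polynomial vanishing at $f$ whose leading monomial is as small as possible, and let $d\geq1$ be its total degree. The polynomial $\tau P-(t-\theta)^dP$ vanishes at $f$ and, by \eqref{top}, involves only smaller monomials. Hence it is zero, and $P$ has weight $d$. Since $f_{\lambda_0}\neq0$ by Lemma \ref{agf}(b), minimality also shows that $X_0$ does not divide $P$. Setting $X_0=0$ commutes with $\tau$ because $u_0=0$. So $P(0,X_1,\dots,X_n)$ has weight $d$.

\smallskip
\emph{Step 2: some polynomial in $X_1,\dots,X_n$ has weight $1$.}
Among the polynomials of positive weight in $X_1,\dots,X_n$, choose $Q$ with the smallest leading monomial. Its leading coefficient is in $\F_q(t)$, so we may take $Q$ monic. Let $d$ be its weight, and suppose that $d\geq2$. The chain rule gives
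$$\partial_i(\tau Q)=(t-\theta)\,\tau(\partial_iQ),\qquad
\partial_t(\tau Q)=\tau(\partial_tQ)+\sum_{i=1}^nX_i\,\tau(\partial_iQ).$$
By the first formula, $\partial_iQ$ is zero or has weight $d-1$, so it is zero by minimality. Hence $Q$ is a polynomial in $X_1^p,\dots,X_n^p$, and $p$ divides $d$. The second formula now shows that $\partial_tQ$ is zero or has weight $d$. As $Q$ is monic, minimality gives $\partial_tQ=0$. The coefficients of $Q$ thus lie in $\C_\infty(t^p)=\C_\infty(t)^p$, and $Q$ is the $p$-th power of a polynomial. That polynomial has weight $d/p$, contrary to minimality. Therefore $d=1$.

\smallskip
\emph{Step 3: a polynomial of weight $1$ gives a linear relation.}
We have $Q=a_1X_1+\dots+a_nX_n+b$, where the $a_i\in\F_q(t)$ are not all zero and $b\in\C_\infty(t)$. After rescaling $Q$, we may assume that $a_i\in\F_q[t]$. The constant terms in $\tau Q=(t-\theta)Q$ give
$$\tau b=(t-\theta)b-\sum_{i=1}^na_iu_i.$$
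Let $\delta$ be the monic denominator of $b$. Then $\tau\delta$ is the monic denominator of $\tau b$, and it divides $\delta$ by this equation. So $\tau\delta=\delta$, that is, $\delta\in\F_q[t]$. Replacing $Q$ by $\delta Q$, we may assume that $b$ is a polynomial too.

The series $y=Q(f)=\sum_{m\geq0}y_mt^m$ satisfies $\tau y=(t-\theta)y$. With $y_{-1}=0$, this reads
\begin{equation}\label{rec}
y_{m-1}=\theta y_m+y_m^q\qquad(m\geq0).
\end{equation}
Put $\lambda=\sum_{i=1}^na_i(\theta)\lambda_i$. For $m\geq l$, the coefficient of $t^m$ in $t^lf_{\lambda_i}$ is $\exp_C(\theta^l\lambda_i/\theta^{m+1})$. Since $\exp_C$ is $\F_q$-linear, we get $y_m=\exp_C(\lambda/\theta^{m+1})$ for all large $m$. By \eqref{exp} and \eqref{rec}, this equality passes from $m$ to $m-1$, down to $m=-1$, where it says that $\exp_C(\lambda)=0$. Hence $\sum_{i=1}^na_i(\theta)\lambda_i\in\F_q[\theta]\lambda_0$, contrary to the linear independence of $\lambda_0,\dots,\lambda_n$.
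\end{proof}

\subsection{Application to the logarithms}\text{ }

We now combine Theorem \ref{functions} with Theorem \ref{transfer}, whose proof in Section \ref{sec:transfer} does not depend on the present section.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ be the $k$-vector space spanned by $\tpi,\lambda_1,\dots,\lambda_n$. From these generators extract a basis $\ell_0,\dots,\ell_s$ with $\ell_0=\tpi$, and put
$$u_i=\exp_C(\ell_i)\in\kb,\qquad g_i=\tau f_{\ell_i}=(t-\theta)f_{\ell_i}+u_i.$$
By Theorem \ref{functions}, the $g_i$ are algebraically independent over $\C_\infty(t)$. By Lemma \ref{agf}, they have coefficients in a common finite extension of $k_\infty$, converge at $\theta$, and satisfy
$$\tau g_i=(t-\theta^q)g_i+u_i^q,\qquad g_i(\theta)=u_i-\ell_i.$$
Theorem \ref{transfer} shows that $\ell_0,\dots,\ell_s$ are algebraically independent over $\kb$. By an invertible linear change of variables, the same holds for every $k$-basis of $\Lambda$, and in particular for a basis containing $\lambda_1,\dots,\lambda_n$.
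\end{proof}

\section{Proof of Theorem \ref{transfer}}\label{sec:transfer}

After enlarging $L$, we may assume that $A$ and $B$ have entries in $L[t]$. Let $e$ be the ramification index of $L/k_\infty$, so that $|L^\times|=q^{\frac1e\Z}$. Let $\T$ be the ring of series $\sum c_mt^m\in L[\![t]\!]$ that converge at $\theta$, that is, such that $|c_m|q^m\to0$. It is stable under $\tau$. For each $j\geq0$ we thus have a homomorphism of $\F_q$-algebras
$$\varphi_j:\T\longrightarrow L,\qquad E=\sum_{m\geq0}c_mt^m\longmapsto(\tau^jE)(\theta)=\sum_{m\geq0}c_m^{q^j}\theta^m.$$

\subsection{Two lemmas}\text{ }

\begin{lm}\label{zero}
Let $h_1,\dots,h_M\in\T$. For all sufficiently large $j$, we have $\varphi_j(E)\neq0$ for every nonzero series of the form
$$E=a_1h_1+\dots+a_Mh_M,\qquad a_i\in\F_q[t],\quad\deg a_i\leq\frac{q^j}{2e}.$$
\end{lm}

\begin{proof}
For $E=\sum c_mt^m\in\T$, put $\|E\|=\max_m|c_m|$. We have $\|aE\|=\|E\|$ for every nonzero $a\in\F_q[t]$. Indeed, if $E\neq0$ and $l$ is the last index with $|c_l|=\|E\|$, the coefficient of $t^{l+\deg a}$ in $aE$ has absolute value $\|E\|$. By the ultrametric inequality, nonzero series with pairwise distinct norms are therefore linearly independent over $\F_q[t]$. So the norm takes at most $M$ nonzero values on the module $\sum_i\F_q[t]h_i$.

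Choose $\gamma$ such that all these values are at least $q^{-\gamma}$, and such that for all $i$ and $m$ the coefficient of $t^m$ in $h_i$ has absolute value at most $q^{\gamma-m}$. The constant $\gamma$ does not depend on $j$. A series $E=\sum c_mt^m$ as in the statement then satisfies
$$\|E\|\geq q^{-\gamma},\qquad|c_m|\leq q^{\gamma+q^j/(2e)-m}\quad(m\geq0).$$

Suppose that $\sum c_m^{q^j}\theta^m=0$. The largest absolute value of a term of this sum is attained at least twice, say at indices $m'<m$. From $|c_{m'}/c_m|^{q^j}=q^{m-m'}$ we see that $m-m'$ is a positive integer multiple of $q^j/e$. In particular $m\geq q^j/e$. Maximality also gives $|c_l|^{q^j}\leq|c_m|^{q^j}q^m$ for every $l$, so that $\|E\|\leq|c_m|q^{m/q^j}$. Taking logarithms to the base $q$, we obtain
$$-\gamma\leq\gamma+\frac{q^j}{2e}-m\big(1-q^{-j}\big)\leq\gamma+\frac{q^j}{2e}-\frac{q^j-1}{e}.$$
This is impossible once $q^j>4e\gamma+2$.
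\end{proof}

The second lemma is standard.

\begin{lm}\label{growth}
Let $S\subset\kb$ be finite, and let $V_m$ be the $\F_q$-span of the products of at most $m$ elements of $S$, repetitions being allowed. There is a constant $C_1$ such that $\dim_{\F_q}V_m\leq C_1m$ for all $m\geq1$.
\end{lm}

\begin{proof}
Fix a $k$-basis of $k(S)$ containing $1$. Choose a nonzero $\Delta\in\F_q[\theta]$ and an integer $\kappa$ such that, for each $s\in S\cup\{1\}$, the matrix of multiplication by $\Delta s$ has entries in $\F_q[\theta]$ of degree at most $\kappa$. The coordinates of an element of $\Delta^mV_m$ are then polynomials of degree at most $\kappa m$. Hence $\dim_{\F_q}V_m\leq[k(S):k](\kappa m+1)$.
\end{proof}

\subsection{The dimension count}\text{ }

Put $x_i=g_i(\theta)$. Choose a finite set $S\subset\kb$ which contains $\theta$, and which contains $c$ and $\theta^l$ for every term $ct^l$ of an entry of $A$ or $B$. Let $V_m$ and $C_1$ be as in Lemma \ref{growth}, and note that $V_mV_{m'}\subset V_{m+m'}$.

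Since $\varphi_j(ct^l)=c^{q^j}\theta^l$, the entries of $\varphi_j(A)$ and $\varphi_j(B)$ lie in $V_{2q^j}$. The functional equation gives
$$\varphi_{j+1}(g)=\varphi_j(A)\varphi_j(g)+\varphi_j(B).$$
As $\varphi_0(g_i)=x_i$ and $4q^j\leq2q^{j+1}$, induction on $j$ yields
\begin{equation}\label{orbit}
\varphi_j(g_i)\in V_{2q^j}+V_{2q^j}x_1+\dots+V_{2q^j}x_r\qquad(j\geq0).
\end{equation}

Suppose that $x_1,\dots,x_r$ are algebraically dependent over $\kb$. They are then algebraically dependent over $k$, say by a relation of total degree $d$. Fix an integer $N\geq d$. The $\F_q[\theta]$-module generated by the $x^\nu$ with $|\nu|\leq N$ is finitely generated and torsion-free, so it has a basis $w_1,\dots,w_\rho$. Multiplying the relation by the monomials of degree at most $N-d$ gives linearly independent relations among these generators. Hence
\begin{equation}\label{rank}
\rho\leq\binom{N+r}{r}-\binom{N-d+r}{r}\leq C_2N^{r-1},
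\end{equation}
where $C_2$ depends only on $d$ and $r$.

Let $\mathcal{E}_j\subset\T$ be the $\F_q$-span of the series
$$t^a\theta^bg^\mu,\qquad0\leq a\leq\frac{q^j}{2e},\quad0\leq b<N,\quad|\mu|\leq N.$$
By hypothesis $t,\theta,g_1,\dots,g_r$ are algebraically independent over $\F_q$. These series are therefore linearly independent over $\F_q$, and
\begin{equation}\label{lower}
\dim_{\F_q}\mathcal{E}_j\geq\frac{q^j}{2e}\,N\binom{N+r}{r}\geq\frac{N^{r+1}q^j}{2e\,r!}.
\end{equation}

On the other hand, $a+bq^j\leq Nq^j$, so \eqref{orbit} gives
$$\varphi_j(t^a\theta^bg^\mu)=\theta^{a+bq^j}\prod_{i=1}^r\varphi_j(g_i)^{\mu_i}\in\sum_{|\nu|\leq N}V_{3Nq^j}\,x^\nu.$$
The coordinates of the $x^\nu$ in the basis $w_1,\dots,w_\rho$ are finitely many elements of $\F_q[\theta]$ which do not depend on $j$, so they lie in $V_{Nq^j}$ for large $j$. For such $j$ we have $\varphi_j(\mathcal{E}_j)\subset\sum_{l=1}^\rho V_{4Nq^j}w_l$. By Lemma \ref{growth} and \eqref{rank},
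\begin{equation}\label{upper}
\dim_{\F_q}\varphi_j(\mathcal{E}_j)\leq4C_1C_2N^rq^j.
\end{equation}

Lemma \ref{zero}, applied to the finitely many series $\theta^bg^\mu$ with $0\leq b<N$ and $|\mu|\leq N$, shows that $\varphi_j$ is injective on $\mathcal{E}_j$ for large $j$. Comparing \eqref{lower} and \eqref{upper}, we find
$$N\leq8e\,r!\,C_1C_2.$$
The right-hand side does not depend on $N$, and $N\geq d$ was arbitrary. This contradiction proves Theorem \ref{transfer}. \qed

\end{document}
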